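\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Octahedral developing along a longitude:\\ a short proof of the obstruction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution to the gluing equations of the octahedral decomposition of a knot complement determines a boundary-parabolic $\PSL$-representation. Kim, Kim and Yoon expressed its obstruction class as a product over the crossings, in both segment and region variables. We give a short proof: each factor is a cross-ratio, two of its four determinants cancel, and the other two telescope along the knot. The same argument yields their formulas for the cusp shape and the Wirtinger generators. The Ptolemy coordinates, on which the original proofs rest, are recovered at the end.
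\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gluing equations and obstruction classes}

Let $K\subset S^3$ be an oriented knot with a diagram $D$, and let $M$ be its exterior with two balls removed. The interior of $M$ is a union of ideal octahedra, one for each crossing of $D$. Cutting every octahedron into four or five tetrahedra gives ideal triangulations $\Tcal_4$ and $\Tcal_5$. Their shapes are parametrized by variables on the segments and on the regions of $D$, respectively \cite{KKY1}.

A solution to the gluing equations has a boundary-parabolic holonomy representation $\rho:\pi_1(M)\to\PSL$. Its \emph{obstruction class} \cite{GTZ} is an element of
\[
H^2(M,\partial M;\pmo)\simeq H_1(M;\pmo)\simeq\pmo,
\]
which is trivial exactly when $\rho$ has a boundary-unipotent lift to $\SL$. Kim, Kim and Yoon \cite[Theorem 4.1]{KKY2} proved that this sign equals
\[
\prod_{\text{crossings}}\frac{z_a}{z_c}\quad\text{for }\Tcal_4,
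\qquad
\prod_{\text{crossings}}\frac{w_a-w_d}{w_b-w_c}\quad\text{for }\Tcal_5,
\]
in the notation of Section~\ref{sec:setup}. Their proof computes a natural cocycle on each truncated octahedron, finds scaling parameters for which these cocycles glue, and lifts the result to $\SL$ edge by edge, treating the two possible signs separately.

\subsection{Main results}

We give a proof that needs none of these three steps. In either system of variables, the factor at a crossing is the same cross-ratio of four vertices of the octahedron. We write it as a quotient of four $2\times2$ determinants. Two of them are equal because the meridian of the over-strand is unipotent. The remaining two telescope to the eigenvalue of the longitude.

Under the hypotheses of \cite{KKY2}, and for both triangulations at once, we obtain the formulas of that paper for
\begin{itemize}
\item the obstruction class (Theorem~\ref{thm:obs});
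\item the cusp shape (Theorem~\ref{thm:cusp});
\item the images of the Wirtinger generators (Theorem~\ref{thm:wirt}).
\end{itemize}
We also recover the Ptolemy coordinates, with the scaling parameters in closed form (Theorem~\ref{thm:ptolemy}). They are not used in the other proofs.

Several ingredients come from earlier work. The reduction of the obstruction class to the longitude is due to Cho, Yoon and Zickert \cite[Proposition 2.2]{CYZ}. Developing the octahedra along the knot is the method of \cite[\S5]{KKY1}, where the cusp shape and the Wirtinger generators are computed in segment variables. Writing shapes as quotients of determinants is the basis both of Ptolemy coordinates \cite{Zic,GTZ} and of the quandle method of Inoue--Kabaya and Cho \cite{IK,Cho}.

The closest arguments concern colorings of the diagram. Cho, Kim, Kim and Yoon \cite{CKKY1,CKKY2} carry an eigenvector along the longitude word and identify the obstruction class with the total sign of a parabolic quandle coloring. McPhail-Snyder \cite{MS1,MS3} gives a product formula in segment parameters for the longitude eigenvalue, also for non-parabolic representations. The sign in that formula is treated in \cite{MS3}, for parameters produced from a shadow coloring by the construction of \cite{MS2}. We share with these works the idea of following the longitude one crossing at a time. To apply them to a given solution of the gluing equations, however, one must first express the solution through a coloring and identify the representation of that coloring with the holonomy. Our argument omits this comparison too. A cross-ratio can be computed from any vectors that represent its four points, so we work directly with the given developing map.

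Section~\ref{sec:setup} recalls the definitions. Section~\ref{sec:obs} proves the obstruction formula and the cusp shape formula. Sections~\ref{sec:wirt} and~\ref{sec:ptolemy} treat the Wirtinger generators and the Ptolemy coordinates.

\section{Developing maps for an octahedral decomposition}\label{sec:setup}

This section fixes conventions and contains nothing new. For $X,X'\in\C^2$ we put $\br{X}{X'}=\det(X,X')$. A non-zero vector $(s,t)^T$ \emph{represents} the point $s/t\in\C\cup\{\infty\}$. If $X_j$ represents $x_j$, the cross-ratio is
\[
[x_1,x_2,x_3,x_4]=\frac{\br{X_1}{X_4}\br{X_2}{X_3}}{\br{X_1}{X_3}\br{X_2}{X_4}}.
\]
It is M\"obius invariant and independent of the representing vectors. All four determinants are non-zero when $\{x_1,x_2\}$ and $\{x_3,x_4\}$ are disjoint.

\subsection{The octahedral decomposition}

Number the crossings $c_1,\dots,c_n$ in the order in which $K$ passes under them. Let $e_i=\pm1$ be the sign of $c_i$, and let $w(D)=\sum e_i$ be the writhe. We draw each crossing with the under-strand heading north, and label the four segments ($z$) and the four regions ($w$) around it by
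\[
\begin{array}{ccc}
w_c & z_c & w_b\\
z_d & \uparrow & z_b\\
w_d & z_a & w_a
\end{array}
\]

The decomposition is constructed as follows; see \cite{Thu}, \cite[\S3]{KKY1} or \cite[\S3.1]{CYZ}. Write $S^3\setminus\{p,q\}=S^2\times\mathbb{R}$, with $p$ above the diagram and $q$ below it. The vertical walls over the dual graph of $D$ cut this space into columns, one for each crossing. Slit each column along the curtain that rises from the over-strand to $p$ and along the curtain that descends from the under-strand to $q$. After each curtain is collapsed horizontally to an edge, the column at $c_i$, with the knot removed, becomes an ideal octahedron $o_i$.

The top vertex $v_\infty$ of $o_i$ is the over-strand, and the bottom vertex $v_0$ is the under-strand. The equator is $v_av_bv_cv_d$, where $v_a,v_c$ are the southern and northern copies of $p$, and $v_b,v_d$ are the eastern and western copies of $q$. The four equatorial edges are the vertical lines through the four regions. Adding the edge $v_0v_\infty$ gives $\Tcal_4$, and adding the edges $v_av_c$ and $v_bv_d$ gives $\Tcal_5$.

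We lift the decomposition to the universal cover of $S^3\setminus K$ and fix a lift $\tilde p$ of $p$. The deck group $\pi=\pi_1(S^3\setminus K,p)\simeq\pi_1(M)$ acts simply transitively on the lifts of $p$, and also on those of $q$. The stabilizer of an ideal vertex $v$ lying over $K$ is a peripheral subgroup; let $m(v)$ be its meridian. Let $\mu_i\in\pi$ be the Wirtinger generator of the over-arc at $c_i$. All meridians have linking number $+1$ with $K$. We use three features of the construction.
\begin{itemize}
\item[(A)] In a lift of $o_i$ with $v_a=g\tilde p$, we have $v_c=g\mu_i^{e_i}\tilde p$.
\item[(B)] In any lift of $o_i$, we have $v_c=m(v_\infty)^{e_i}v_a$ and $v_b=m(v_0)v_d$.
\item[(C)] The edge $v_cv_0$ of $o_i$ is identified with the edge $v_av_0$ of $o_{i+1}$.
\end{itemize}
Indeed, $v_av_\infty$ and $v_cv_\infty$ are the two sides of the upper curtain. A path in $o_i$ from the first to the second passes northward beneath the over-strand, so it circles that strand with linking number $e_i$. Likewise, a path from $v_dv_0$ to $v_bv_0$ passes eastward above the under-strand and circles it with linking number $+1$. This gives (A) and (B). The two edges in (C) rise to $p$ from the same arc of $D$, and collapsing the curtains over that arc identifies them.

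\subsection{Segment and region variables}

\emph{Segment variables} are non-zero numbers on the segments of $D$ such that the four at each crossing are distinct. They prescribe the shape of each octahedron: up to a M\"obius transformation,
\begin{equation}\label{eq:z}
(v_0,v_\infty,v_a,v_b,v_c,v_d)=(0,\infty,z_a,z_b,z_c,z_d).
\end{equation}

\emph{Region variables} are non-zero numbers on the regions of $D$ such that adjacent regions have distinct values and $w_aw_c\neq w_bw_d$ at each crossing. They prescribe the shape by
\begin{equation}\label{eq:wshape}
[v_b,v_\infty,v_c,v_a]=\frac{w_a}{w_b},\qquad
[v_d,v_\infty,v_a,v_c]=\frac{w_c}{w_d},\qquad
[v_0,v_c,v_d,v_b]=\frac{w_c}{w_b}.
\end{equation}
Once $(v_a,v_c,v_\infty)=(0,1,\infty)$, these equations determine $v_b$, $v_d$ and $v_0$ in turn. The resulting six points are represented by
\begin{equation}\label{eq:w}
\begin{gathered}
X_a=\binom01,\quad X_c=\binom11,\quad X_b=\binom{w_a}{w_a-w_b},\quad X_d=\binom{w_d}{w_d-w_c},\\
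X_\infty=X_c-X_a,\qquad X_0=X_b-X_d.
\end{gathered}
\end{equation}
To see this, note that $\br{X_\infty}{X_a}=\br{X_\infty}{X_c}$, that $\br{X_0}{X_b}=\br{X_0}{X_d}$, and that
\begin{equation}\label{eq:wdet}
\br{X_b}{X_a}=w_a,\quad \br{X_b}{X_c}=w_b,\quad \br{X_d}{X_c}=w_c,\quad \br{X_d}{X_a}=w_d.
\end{equation}
In both cases, the two ends of every edge of the octahedron are distinct points.

A \emph{solution} is a system of segment or region variables whose shapes satisfy the gluing equations of $\Tcal_4$ or $\Tcal_5$, including the cusp conditions. The equations are written out in \cite[\S4]{KKY1}, but we need only their meaning. They say that there are a boundary-parabolic representation $\rho:\pi\to\PSL$ and a $\rho$-equivariant developing map that sends the vertices of each lifted octahedron to points of $\C\cup\{\infty\}$ with the prescribed shape. We say that a vector represents a vertex if it represents the image of that vertex.

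\subsection{The obstruction class and the longitude}\label{sec:lift}

We recall the argument of \cite[Proposition 2.2]{CYZ}. The image of each Wirtinger generator has a unique lift to $\SL$ of trace $2$. These lifts satisfy the Wirtinger relations, because conjugation preserves the trace. They therefore define a lift of $\rho$, through which $\pi$ will act on $\C^2$.

Since $\rho$ is boundary-parabolic, a longitude acts with a single eigenvalue $\varepsilon=\pm1$. This eigenvalue does not depend on the framing, as meridians act unipotently. Our lift is boundary-unipotent exactly when $\varepsilon=1$, and no other lift can be. Hence $\varepsilon$ is the obstruction class of $\rho$.

\section{The obstruction class and the cusp shape}\label{sec:obs}

Fix a solution with holonomy $\rho$. Following \cite{KKY2}, we attach two non-zero numbers to each crossing:
\begin{align*}
\sigma(c_i)&=\frac{z_a}{z_c}, &
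\lambda(c_i)&=\frac{z_bz_d\,(z_c-z_a)}{z_az_c\,(z_b-z_d)} &&\text{for segment variables,}\\[4pt]
\sigma(c_i)&=\frac{w_a-w_d}{w_b-w_c}, &
\lambda(c_i)&=\frac{w_aw_c-w_bw_d}{(w_a-w_d)(w_c-w_b)} &&\text{for region variables.}
\end{align*}
The \emph{cusp shape} of $\rho$ is the ratio of the translations by which the canonical longitude and the meridian act when their fixed point is placed at $\infty$.

\begin{theorem}[{\cite[Theorem 4.1]{KKY2}}]\label{thm:obs}
For every solution in segment or region variables, the product $\prod_{i=1}^n\sigma(c_i)$ belongs to $\pmo$ and equals the obstruction class of $\rho$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{KKY2}}]\label{thm:cusp}
For every solution in segment or region variables, the cusp shape of $\rho$ equals $\sum_{i=1}^n\lambda(c_i)-w(D)$.
\end{theorem}

Both proofs follow a single vector under the elements
\[
g_0=1,\qquad g_i=\mu_1^{e_1}\cdots\mu_i^{e_i}\quad(1\le i\le n).
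\]
The last of these, $g_n$, is the usual Wirtinger word for the blackboard longitude.

\begin{example}
For the trefoil with a kink in \cite[Examples 4.4 and 5.2]{KKY2}, the elements $g_0,\dots,g_4$ send $(0,1)^T$ to
\[
\binom01,\quad\binom{9/4}{-1/2},\quad\binom{19/4}{-3/2},\quad\binom{25/4}{-3/2},\quad\binom{4}{-1}.
\]
Dividing each second coordinate by the next gives $-2,\frac13,1,\frac32$, which are the numbers $\sigma(c_i)$. The vectors represent $0,-\frac92,-\frac{19}6,-\frac{25}6,-4$, whose successive differences are the numbers $\lambda(c_i)$. As $w(D)=2$, the obstruction class is $-1$ and the cusp shape is $-6$.
\end{example}

\begin{remark}
Region variables allow kinks in $D$, as well as pinched octahedra, in which $v_0$ and $v_\infty$ develop to the same point. The proofs cover these cases without change.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:obs}}

By \eqref{eq:z} for segment variables, and by \eqref{eq:w} and \eqref{eq:wdet} for region variables,
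\begin{equation}\label{eq:cr}
\sigma(c_i)=[v_0,v_\infty,v_c,v_a].
\end{equation}

Let $O_i$ be the lift of $o_i$ with $v_a=g_{i-1}\tilde p$. By (A), it has $v_c=g_i\tilde p$. By (C), the edge $v_cv_0$ of $O_i$ and the edge $v_av_0$ of $O_{i+1}$ are lifts of one edge from the same point $g_i\tilde p$, so they coincide. Thus $O_1,\dots,O_n$ have a common bottom vertex $k$. For the same reason $k$ is the bottom vertex of $g_nO_1$, so the longitude $g_n$ fixes $k$.

Choose vectors $P$, $Y$ and $U_i$ representing $\tilde p$, $k$ and the top vertex of $O_i$, and put $P_i=g_iP$. Then $g_nY=\varepsilon Y$. The element $h_i=g_ig_{i-1}^{-1}$ is the unique deck transformation taking $v_a$ to $v_c$ in $O_i$, so it equals $m(v_\infty)^{e_i}$ by (B). It is therefore unipotent with eigenvector $U_i$. Hence $h_iU_i=U_i$, and
\[
\br{U_i}{P_i}=\br{h_iU_i}{h_iP_{i-1}}=\br{U_i}{P_{i-1}}.
\]
Evaluating \eqref{eq:cr} on $O_i$ gives
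\begin{equation}\label{eq:key}
\sigma(c_i)=\frac{\br{Y}{P_{i-1}}\br{U_i}{P_i}}{\br{Y}{P_i}\br{U_i}{P_{i-1}}}
=\frac{\br{Y}{P_{i-1}}}{\br{Y}{P_i}}.
\end{equation}
Consequently
\[
\prod_{i=1}^n\sigma(c_i)=\frac{\br{Y}{P}}{\br{Y}{g_nP}}=\frac{\br{g_nY}{g_nP}}{\br{Y}{g_nP}}=\varepsilon,
\]
which is the obstruction class by Section~\ref{sec:lift}. \qed

\subsection{Proof of Theorem~\ref{thm:cusp}}\label{sec:cusp}

By (B), the meridian $\mu=m(k)$ takes $v_d$ to $v_b$ in every $O_i$. These two vertices have distinct images, so $\rho(\mu)\ne1$. From now on we normalize the developing map so that $k$ goes to $\infty$, the point $\tilde p$ goes to $0$, and $\mu$ acts by $t\mapsto t+1$. Let $t_i\in\C$ be the image of $g_i\tilde p$.

For vectors $X_j$ representing the vertices $v_j$ of $O_i$, consider
\[
\frac{\br{X_c}{X_a}\br{X_0}{X_b}\br{X_0}{X_d}}{\br{X_b}{X_d}\br{X_0}{X_a}\br{X_0}{X_c}}.
\]
This number is M\"obius invariant and independent of the choice of vectors. In the position \eqref{eq:z} it is $\lambda(c_i)$ term by term. It is also $\lambda(c_i)$ in the position \eqref{eq:w}, where $\br{X_c}{X_a}=1$ and
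\[
\br{X_0}{X_b}=\br{X_0}{X_d}=\br{X_b}{X_d}=w_bw_d-w_aw_c.
\]
In our normalization $v_0=\infty$, and the same number is $(v_c-v_a)/(v_b-v_d)=t_i-t_{i-1}$. Therefore
\begin{equation}\label{eq:t}
t_i=\lambda(c_1)+\dots+\lambda(c_i).
\end{equation}
The blackboard longitude $g_n$ acts as a translation taking $0$ to $t_n$. So the canonical longitude $g_n\mu^{-w(D)}$ translates by $t_n-w(D)$. \qed

\section{Wirtinger generators}\label{sec:wirt}

With $\sigma=\sigma(c_i)$ and $\lambda=\lambda(c_i)$, put
\[
M(c_i)=\begin{pmatrix}\sigma&\sigma\lambda\\[2pt]-\dfrac{(1-\sigma)^2}{\sigma\lambda}&2-\sigma\end{pmatrix},
\qquad
T_i=\begin{pmatrix}1&\sum_{j\le i}\lambda(c_j)\\0&1\end{pmatrix}.
\]
Substituting the two definitions of $\sigma$ and $\lambda$ gives the two matrices called $M(c_i)$ in \cite[\S5]{KKY2}.

\begin{theorem}[{\cite[Theorem 5.1]{KKY2}}]\label{thm:wirt}
In the normalization of Section~\ref{sec:cusp}, we have
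\[
\rho(\mu_i^{e_i})=\rho(g_{i-1})^{-1}\,T_i\,M(c_i)\,T_i^{-1}\,\rho(g_{i-1})\qquad(1\le i\le n).
\]
\end{theorem}

\begin{proof}
Since $\mu_i^{e_i}=g_{i-1}^{-1}h_ig_{i-1}$, it suffices to show that the matrix $A=T_i^{-1}h_iT_i$ equals $M(c_i)$. Take $Y=(1,0)^T$, so that $P_i=\br{Y}{P_i}\,(t_i,1)^T$. By \eqref{eq:key}, the relation $h_i^{-1}P_i=P_{i-1}$ becomes $h_i^{-1}(t_i,1)^T=\sigma\,(t_{i-1},1)^T$. By \eqref{eq:t}, this says
\[
A^{-1}\binom01=\binom{-\sigma\lambda}{\sigma}.
\]
Hence the first row of $A$ is $(\sigma,\sigma\lambda)$. Since $\sigma\lambda\ne0$, the conditions $\operatorname{tr}A=2$ and $\det A=1$ force the second row to be that of $M(c_i)$.
\end{proof}

\section{Ptolemy coordinates}\label{sec:ptolemy}

A \emph{decoration} assigns to each lifted vertex $v$ a representing vector $X_v$, defined up to sign, in a $\rho$-equivariant way. The \emph{Ptolemy coordinate} of an edge $vv'$ is $\pm\br{X_v}{X_{v'}}$. After signs are chosen, these numbers form a point of a Ptolemy variety with the given shapes \cite{Zic,GTZ}. In \cite[\S3]{KKY2}, decorations of single octahedra are computed and then shown to glue. Here we begin with a global decoration and read off its values.

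\begin{theorem}\label{thm:ptolemy}
Every solution has a decoration with the following property. On each lifted octahedron, at a crossing of sign $e$, the signs of the six vectors can be chosen so that
\begin{equation}\label{eq:rel}
X_c-X_a=e\,x\,X_\infty,\qquad X_b-X_d=y\,X_0,
\end{equation}
where $x=\br{X_\infty}{X_a}$ and $y=\br{X_0}{X_d}$, and so that:
\begin{itemize}
\item[(i)] $x=\pm\big(\sigma(c_1)\cdots\sigma(c_r)\big)^{-1}$, where the over-arc of the crossing begins at $c_r$;
\item[(ii)] for region variables, the four equations \eqref{eq:wdet} hold;
\item[(iii)] for segment variables, $\br{X_0}{X_j}=z_jy$ for $j=a,c$, and $\br{X_\infty}{X_l}=x/z_l$ for $l=b,d$.
\end{itemize}
\end{theorem}

\begin{proof}
Keep the normalization of Section~\ref{sec:cusp}, with $Y=(1,0)^T$ and $P=(0,1)^T$. Let $Q$ represent a lift $\tilde q$ of $q$. For $g\in\pi$, assign $gP$, $gQ$ and $\pm gY$ to $g\tilde p$, $g\tilde q$ and $gk$. This is a decoration, since the stabilizer of $k$ acts on $Y$ by signs.

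The meridian $\mu$ acts by $X\mapsto X+\br{Y}{X}Y$. By conjugation, $m(v)$ acts by $X\mapsto X+\br{X_v}{X}X_v$. Thus (B) gives \eqref{eq:rel}, and in particular
\begin{equation}\label{eq:equal}
\br{X_\infty}{X_a}=\br{X_\infty}{X_c}=x,\qquad \br{X_0}{X_b}=\br{X_0}{X_d}=y.
\end{equation}
The edge $v_\infty v_a$ rises from the over-arc, so it is identified with the edge $v_0v_c$ of $o_r$. Hence $x=\pm\br{Y}{P_r}$, and (i) follows from \eqref{eq:key}. It remains to choose the scale of $Q$.

(ii) For a region $R$, let $w'_R=\br{X_v}{X_{v'}}$, where $vv'$ is any lift of the vertical edge through $R$, oriented from $q$ to $p$. By \eqref{eq:equal}, the cross-ratios in \eqref{eq:wshape} equal $w'_a/w'_b$, $w'_c/w'_d$ and $w'_c/w'_b$. So $w'_R/w_R$ takes the same value on the four regions at a crossing. As $D$ is connected, this ratio is constant, and rescaling $Q$ makes it $1$.

(iii) Each lifted face of an octahedron has vertices $v,v',v''$ over $K,p,q$. The ratio $\br{X_v}{X_{v'}}/\br{X_v}{X_{v''}}$ depends neither on the lift nor on the sign of $X_v$. The wall pierced by the segment $j=a,c$ consists of the two faces containing $v_0v_j$. The wall pierced by $l=b,d$ consists of the two faces containing $v_\infty v_l$. By \eqref{eq:equal}, the two faces of a wall give the same ratio. This attaches a number $z'_s$ to each segment $s$, with $z'_j=\br{X_0}{X_j}/y$ and $z'_l=x/\br{X_\infty}{X_l}$. Now
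\[
z'_j/z'_l=[v_0,v_\infty,v_l,v_j]=z_j/z_l.
\]
As before, $z'_s/z_s$ is constant, and rescaling $Q$ makes it $1$.
\end{proof}

\begin{remark}
The theorem determines every Ptolemy coordinate up to sign. For segment variables, pairing the two equations \eqref{eq:rel} with $X_0$ and $X_\infty$, respectively, gives
\[
\br{X_0}{X_\infty}=e\,(z_c-z_a)\,\frac{y}{x},\qquad
y^2=e\,x^2\,\frac{z_d^{-1}-z_b^{-1}}{z_c-z_a}.
\]
For region variables, \eqref{eq:rel} and the Pl\"ucker relation give
\[
\br{X_c}{X_a}=e\,x^2,\qquad \br{X_b}{X_d}=y^2=e\,\frac{w_bw_d-w_aw_c}{x^2}.
\]
All six vectors are then known in the basis $X_0,X_\infty$ or $X_a,X_c$, respectively. At a positive crossing, the scaling parameters $p_i$ and $q_i$ of \cite[\S3]{KKY2} are $\pm x/\sqrt{z_c-z_a}$ and $\pm x$, so (i) gives them in closed form.
\end{remark}

\end{document}
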